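\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dto}{\overset{\mathcal{D}}{\longrightarrow}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\textbf{Diffusions from Infinity through One Martingale}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the limit theorems of Bansaye, Collet, Mart\'inez, M\'el\'eard and San Mart\'in for a diffusion on the half line started from infinity. The centered hitting time of a level is the value of a martingale, and a second use of It\^o's formula shows that the bracket of this martingale is asymptotically deterministic. The weak and strong laws of large numbers, the central limit theorem and the Gaussian fluctuations of the position follow in a few lines each, the last under a weaker hypothesis. The exponential of the same martingale controls the eigenfunctions of the killed process. From this we recover the Yaglom limit, the expansion of the density and the ratio limit theorem.
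\end{abstract}

\section{Introduction and main results}

This paper concerns the way a one-dimensional diffusion leaves an entrance boundary at infinity. The question was answered by Bansaye, Collet, Mart\'inez, M\'el\'eard and San Mart\'in \cite{BCMMS}, who built on the study of birth and death processes in \cite{BMR} and on the spectral theory of \cite{CCLMMS}. Their strategy was later carried over to time-changed L\'evy processes in \cite{FLZ}. Our purpose is to prove the main theorems of \cite{BCMMS} by a simpler method, without using any result of that paper.

\medskip
Let $q\in\mathcal C^1([0,\infty))$ and let $B$ be a standard Brownian motion. For $x\ge0$, let $X^x$ be the solution, stopped at $0$, of
\begin{equation}\label{sde}
dX_t=dB_t-q(X_t)\,dt,\qquad X_0=x .
\end{equation}
We write $\PP_x$ for its law, $T_z$ for the hitting time of $z$, and $\LL u=\frac12u''-qu'$. Put
$$
\gamma(x)=2\int_0^xq(y)\,dy,\qquad \Lambda(x)=\int_0^xe^{\gamma(y)}dy,\qquad \mu(dx)=2e^{-\gamma(x)}dx,
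$$
so that $\Lambda$ is the scale function and $\mu$ the speed measure, and define
$$
h(x)=2e^{\gamma(x)}\int_x^\infty e^{-\gamma(y)}dy,\qquad \m(z)=\int_z^\infty h(x)\,dx .
$$
The two basic hypotheses are
$$
\HH_1:\quad \m(0)<\infty,\qquad\qquad
\HH_2:\quad \lim_{x\to\infty}q(x)=\infty\ \text{ and }\ \lim_{x\to\infty}\frac{q'(x)}{q^2(x)}=0 .
$$
Under $\HH_1$ the measure $\mu$ is finite, so $\Lambda(\infty)=\infty$ by the Cauchy--Schwarz inequality. Hence $X^x$ does not explode and reaches $0$ almost surely. The process $X^\infty$ started from infinity is the increasing limit of $X^x$ as $x\to\infty$, and its law is denoted by $\PP_\infty$. We shall see that under $\HH_1$ and $\HH_2$,
$$
\EE_\infty(T_z)=\m(z)\sim M(z):=\int_z^\infty\frac{dx}{q(x)}\qquad(z\to\infty).
$$

We begin with the law of large numbers and the central limit theorem for the hitting times. Throughout, $\mathsf Z$ is a standard Gaussian variable.

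\begin{theorem}\label{lln}
Assume $\HH_1$ and $\HH_2$. Under $\PP_\infty$, $T_z/\EE_\infty(T_z)\to1$ in probability as $z\to\infty$. The convergence is almost sure if, for some $z_0$,
\begin{equation}\label{strong}
\int_{z_0}^\infty\frac{dy}{q^3(y)\,M^2(y)}<\infty .
\end{equation}
\end{theorem}

\begin{corollary}\label{moments}
Assume $\HH_1$ and $\HH_2$. For all $\lambda\in\RR$ and $n\ge1$,
$$
\lim_{z\to\infty}\EE_\infty\big(e^{\lambda T_z/\m(z)}\big)=e^\lambda,\qquad
\lim_{z\to\infty}\frac{\EE_\infty(T_z^n)}{\m(z)^n}=1 .
$$
\end{corollary}

\begin{theorem}\label{clt}
Assume $\HH_1$ and $\HH_2$. As $z\to\infty$, we have $\Var_\infty(T_z)\sim\int_z^\infty q^{-3}(x)\,dx$ and, under $\PP_\infty$,
$$
\frac{T_z-\EE_\infty(T_z)}{\sqrt{\Var_\infty(T_z)}}\dto\mathsf Z .
$$
\end{theorem}

The next result describes the position of the process at small times.

\begin{theorem}\label{fluct}
Assume $\HH_1$, $\HH_2$ and the existence of the limit
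\begin{equation}\label{Sigma}
\Sigma=\lim_{z\to\infty}\frac{M(z)}{q^2(z)\int_z^\infty q^{-3}(x)\,dx}\in(0,\infty).
\end{equation}
Then, as $t\searrow0$,
$$
\frac{X^\infty_t-\m^{-1}(t)}{\sqrt{t/\Sigma}}\dto\mathsf Z .
$$
\end{theorem}

\begin{remark}\label{rem}
In place of $\HH_2$, Theorem 1.5 of \cite{BCMMS} assumes
\begin{equation}\label{old}
\lim_{z\to\infty}q(z)=\infty,\qquad \lim_{z\to\infty}\frac{q'(z)}{q(z)}\sqrt{M(z)}=0,
\end{equation}
with $M$ finite. This implies $\HH_2$ (see Section \ref{sec:fluct}), so Theorem \ref{fluct} contains that result. The drift $q(x)=x^2+\sin(x^4)$ satisfies our hypotheses, with $\Sigma=5$, but not \eqref{old}.

The arXiv version of \cite{BCMMS} prints the normalization as $\sqrt{\Sigma t}$. This is a misprint: the proof given there shows that $\PP(X^\infty_t-\m^{-1}(t)<y\sqrt t)\to\PP(\mathsf Z<\sqrt\Sigma\,y)$, which agrees with the statement above.
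\end{remark}

We now turn to the process killed at $0$. Let $0<\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $-\LL$ in $L^2(\mu)$ with Dirichlet condition at $0$. Let $(\psi_k)$ be the orthonormal eigenfunctions, with $\psi_1>0$. For $0<y<\infty$ it is known \cite{CCLMMS} that
\begin{equation}\label{series}
\PP_y(X_t\in dx,\,T_0>t)=r(t,y,x)\,\mu(dx),\qquad r(t,y,x)=\sum_{k\ge1}e^{-\lambda_kt}\psi_k(y)\psi_k(x).
\end{equation}
By Lemma \ref{eigen}, each $\psi_k$ extends continuously to $[0,\infty]$, and $\psi_1(\infty)>0$.

\begin{theorem}\label{yaglom}
Assume $\HH_1$ and $\HH_2$. For every probability measure $\eta$ on $(0,\infty]$ and every bounded Borel function $f$,
$$
\lim_{t\to\infty}e^{\lambda_1t}\,\EE_\eta\big(f(X_t);T_0>t\big)=\int\psi_1\,d\eta\int f\psi_1\,d\mu .
$$
In particular, $\PP_\eta(X_t\in A\mid T_0>t)\to\int_A\psi_1\,d\mu\big/\int\psi_1\,d\mu$ for every Borel set $A$.
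\end{theorem}

The hypotheses are unchanged when $q$ is replaced by $q(z+\cdot)$, so the same statement holds for killing at any level $z\ge0$. The last two results also require
$$
\HH_3:\quad\text{there are $a>0$ and $x_0\ge0$ such that $q(y)\ge a\,q(x)$ whenever $y\ge x\ge x_0$.}
$$

\begin{theorem}\label{density}
Assume $\HH_1$, $\HH_2$ and $\HH_3$, and let $t>0$. The series in \eqref{series} converges uniformly on $[0,\infty]^2$, and \eqref{series} also holds for $y=\infty$. The function $r(t,\infty,\cdot)$ is bounded and continuous. As $y\to\infty$, $r(t,y,\cdot)$ converges to it uniformly, hence in every $L^p(\mu)$. For every $p\ge1$ and $f\in L^p(\mu)$,
$$
\lim_{y\to\infty}\EE_y\big(f(X_t);T_0>t\big)=\EE_\infty\big(f(X_t);T_0>t\big)=\int f(x)\,r(t,\infty,x)\,\mu(dx).
$$
\end{theorem}

\begin{theorem}\label{ratio}
Assume $\HH_1$, $\HH_2$ and $\HH_3$. For every $t>0$,
$$
\lim_{y\to\infty}\,\sup_{x\ge0}\left|\frac{r(t,\infty,x)}{r(t,y,x)}-1\right|=0,
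$$
where the ratio at $x=0$ is defined by continuity.
\end{theorem}

In \cite{BCMMS}, the hitting time is cut into independent pieces and its moments are computed recursively. The strong law then rests on a theorem of Klesov, and the central limit theorem on a long asymptotic analysis of the fourth moment. Passing to $X_t^\infty$ needs a further control of the upward excursions. We replace these steps by the two identities
$$
T_z-\m(z)=\int_0^{T_z}h(X_s)\,dB_s,
$$
$$
\int_0^{T_z}\big(h^2(1-h')\big)(X_s)\,ds-\int_z^\infty h^3(x)\,dx=\int_0^{T_z}h^3(X_s)\,dB_s .
$$
Hypothesis $\HH_2$ gives $h'\to0$, and the second identity then shows that the bracket of the martingale in the first one is equivalent to $\int_z^\infty h^3$. Theorems \ref{lln}--\ref{fluct} need only standard stochastic calculus besides this.

The monotone construction of $X^\infty$ and It\^o's formula for $\m(X^\infty)$ come from \cite[Section 3]{BCMMS}, where the formula serves to prove continuity of the paths and convergence of the flow. Martingale methods for the descent from infinity were developed for coalescents in \cite{BBL,LT} and for stochastic differential equations in \cite{B}. What we add is the second identity and its use. For Theorems \ref{yaglom}--\ref{ratio} we keep the outline of \cite{BCMMS}: stop the process at an intermediate level, and bound $\psi_k$ separately on the two sides of a level where $q$ is of order $\sqrt{\lambda_k}$. There, an exponential martingale takes the place of the asymptotic analysis of the eigenvalue equation, and a hitting estimate takes the place of the maximum principle. For Yaglom limits that are uniform in the initial law, see \cite{CV}.

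\section{The mean hitting time}

From now on $\HH_1$ and $\HH_2$ are in force, except in the proof of Remark \ref{rem}. Set
$$
v(z)=\int_z^\infty h^3(x)\,dx,\qquad H(z)=\sup_{x\ge z}h(x),\qquad \varepsilon(z)=\sup_{x\ge z}|h'(x)| .
$$

\begin{lemma}\label{calc}
At infinity, $qh\to1$, $H\to0$ and $\varepsilon\to0$. Moreover,
\begin{gather}
\LL\m=1,\qquad \LL v=h^2(1-h'),\label{gen}\\
H^2\le2\varepsilon\,\m,\qquad H^4\le4\varepsilon\,v .\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Since $(e^{-\gamma}/q)'=-(2+q'/q^2)e^{-\gamma}$, l'H\^opital's rule gives $qh\to1$. Hence $h\to0$ and $h'=2qh-2\to0$. Substituting $qh=1+h'/2$ in $\LL\m=-\frac12h'+qh$ and in $\LL v=-\frac32h^2h'+qh^3$ gives \eqref{gen}. Finally, for $x\ge z$,
$$
h^2(x)=-2\int_x^\infty hh'\le2\varepsilon(z)\,\m(z),\qquad h^4(x)=-4\int_x^\infty h^3h'\le4\varepsilon(z)\,v(z).\qedhere
$$
\end{proof}

In particular, $\m\sim M$ and $v(z)\sim\int_z^\infty q^{-3}$ at infinity.

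\section{The limit process and its martingale}

By pathwise uniqueness, $X^x$ increases with $x$. Let $X=X^\infty=\lim_nX^n$, a process with values in $[0,\infty]$. Until the end of Section \ref{sec:fluct}, $T_z$ refers to this process, and $T_z^n$ to $X^n$.

\begin{proposition}\label{limit}
The process $X$ is continuous, $T_z^n\uparrow T_z$ and $\EE(T_z)=\m(z)$. For $u=\m$ and $u=v$, almost surely for all $t\ge0$,
\begin{equation}\label{ito}
u(X_t)=\int_0^{t\wedge T_0}\LL u(X_s)\,ds+\int_0^{t\wedge T_0}u'(X_s)\,dB_s .
\end{equation}
Moreover, $X_{T_z+\cdot}$ has law $\PP_z$ and is independent of the past, and $X_t<\infty$ for all $t>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{calc}, the functions $u$, $u'$ and $\LL u$ extend continuously to $[0,\infty]$, and $u(\infty)=0$. It\^o's formula reads
$$
u(X^n_t)=u(n)+\int_0^{t\wedge T^n_0}\LL u(X^n_s)\,ds+\int_0^{t\wedge T^n_0}u'(X^n_s)\,dB_s .
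$$
Taking $u=\m$ shows that $\tau=\lim_nT^n_0$ satisfies $\EE(\tau)\le\m(0)$. By dominated convergence and Doob's inequality, the right side converges uniformly in $t\geq0$, in $L^1$. This gives \eqref{ito} with $\tau$ in place of $T_0$. It also shows that the monotone sequence $\m(X^n)$ converges uniformly, almost surely.

As $\m$ is a homeomorphism from $[0,\infty]$ onto $[0,\m(0)]$, the process $X$ is continuous and equals $z$ at time $\lim_nT_z^n$. It cannot reach $z$ earlier, because $X\ge X^n$. So $T^n_z\uparrow T_z$, and in particular $\tau=T_0$. The stochastic integral in \eqref{ito} is bounded in $L^2$, so optional stopping gives $\EE(T_z)=\m(z)$.

After $T_z$, and for as long as $X$ stays bounded, we can pass to the limit in \eqref{sde}. Since solutions do not explode, $X_{T_z+\cdot}$ is the solution started at $z$ and driven by $B_{T_z+\cdot}-B_{T_z}$. Finally $\EE(T_z)\to0$, so $T_z\downarrow0$ as $z\to\infty$, and $X$ is finite at all positive times.
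\end{proof}

Introduce the martingale $N$ and its bracket $A$:
$$
N_t=\int_0^{t\wedge T_0}h(X_s)\,dB_s,\qquad A_t=\int_0^{t\wedge T_0}h^2(X_s)\,ds .
$$
Formula \eqref{ito} for $u=\m$ says that
\begin{equation}\label{mart}
\m(X_t)=t-N_t\quad(t\le T_0),\qquad\text{and so}\qquad T_z-\m(z)=N_{T_z}.
\end{equation}
Since $X\ge z$ on $[0,T_z]$, we have $A_{T_z}\le H^2(z)\,T_z$. The next lemma is the key step.

\begin{lemma}\label{bracket}
As $z\to\infty$, $\Var(T_z)\sim v(z)$ and $A_{T_z}/v(z)\to1$ in $L^1$.
\end{lemma}

\begin{proof}
By \eqref{mart}, $V:=\Var(T_z)=\EE(A_{T_z})<\infty$. Formula \eqref{ito} for $u=v$ at time $T_z$ gives
$$
A_{T_z}-v(z)=\int_0^{T_z}(h^2h')(X_s)\,ds+\int_0^{T_z}h^3(X_s)\,dB_s .
$$
The first term on the right is at most $\varepsilon(z)A_{T_z}$ in absolute value. The second is centered, and by \eqref{small} its variance is at most $H^4(z)V\le4\varepsilon(z)v(z)V$. Taking expectations gives $|V-v(z)|\le\varepsilon(z)V$, so $V\sim v(z)$. Therefore
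$$
\EE|A_{T_z}-v(z)|\le\varepsilon(z)V+2\sqrt{\varepsilon(z)v(z)V}=o(v(z)).\qedhere
$$
\end{proof}

\begin{lemma}\label{expo}
If $\lambda>0$ and $2\lambda H^2(z)\le1$, then $\EE(e^{\lambda T_z})\le e^{2\lambda\m(z)}$.
\end{lemma}

\begin{proof}
The process $\exp(2\lambda N_t-2\lambda^2A_t)$ is a positive supermartingale started at $1$. At time $T_z$ the exponent is at least $2\lambda(T_z-\m(z))-\lambda T_z$.
\end{proof}

\section{Proofs of Theorem \ref{lln} and Corollary \ref{moments}}

\begin{proof}[Proof of Theorem \ref{lln}]
By \eqref{mart} and \eqref{small},
$$
\Var(T_z)=\EE(A_{T_z})\le H^2(z)\,\m(z)\le2\varepsilon(z)\,\m^2(z),
$$
which proves the convergence in probability.

Now assume \eqref{strong}, which is equivalent to $\int^\infty h^3/\m^2<\infty$. For $n\ge n_0$ large, let $z_n=\m^{-1}(2^{-n})$. By \eqref{mart},
$$
D_n:=\sup_{z_n\le z\le z_{n+1}}\left|\frac{T_z}{\m(z)}-1\right|\le2^{n+1}\sup_{t\le T_{z_n}}|N_t| .
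$$
Doob's inequality and Lemma \ref{bracket} give $\EE(D_n^2)\le C\,4^nv(z_n)$. Since $y\ge z_n$ means $2^n\le1/\m(y)$,
$$
\sum_{n\ge n_0}4^nv(z_n)=\int_{z_{n_0}}^\infty h^3(y)\sum_{n\geq n_0:\,z_n\le y}4^n\;dy\le\frac43\int_{z_{n_0}}^\infty\frac{h^3(y)}{\m^2(y)}\,dy<\infty .
$$
Hence $\sum_nD_n^2<\infty$ and $D_n\to0$, almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Fix $c>0$. By \eqref{small}, Lemma \ref{expo} applies with $\lambda=c/\m(z)$ as soon as $4c\,\varepsilon(z)\le1$, and it gives $\EE(e^{cT_z/\m(z)})\le e^{2c}$. As $c$ is arbitrary, this provides the uniform integrability needed to take expectations in Theorem \ref{lln}.
\end{proof}

\section{Proof of Theorem \ref{clt}}

We use the following classical consequence of time change.

\begin{lemma}\label{dds}
Let $(\sigma_i)$ be finite stopping times and $(c_i)$ positive numbers such that $A_{\sigma_i}/c_i\to1$ in probability. Then $N_{\sigma_i}/\sqrt{c_i}\dto\mathsf Z$.
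\end{lemma}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}, $N_t=W_{A_t}$ for a Brownian motion $W$ on an enlarged space. For $\delta>0$ and $0<\rho<1$, Brownian scaling gives
$$
\PP\big(|N_{\sigma_i}-W_{c_i}|>\delta\sqrt{c_i}\big)\le\PP\big(|A_{\sigma_i}/c_i-1|>\rho\big)+\PP\Big(\sup_{|s-1|\le\rho}|W_s-W_1|>\delta\Big).
$$
Let $i\to\infty$ and then $\rho\to0$, and note that $W_{c_i}/\sqrt{c_i}$ has the law of $\mathsf Z$.
\end{proof}

By Lemmas \ref{bracket} and \ref{dds}, $N_{T_z}/\sqrt{v(z)}\dto\mathsf Z$. Since $N_{T_z}=T_z-\EE(T_z)$ and $\Var(T_z)\sim v(z)\sim\int_z^\infty q^{-3}$, Theorem \ref{clt} is proved.\qed

\section{Proofs of Theorem \ref{fluct} and Remark \ref{rem}}\label{sec:fluct}

\begin{proof}[Proof of Theorem \ref{fluct}]
We read the same martingale at a deterministic time. Let $w(t)=v(\m^{-1}(t))$, so that $w'(t)=h^2(\m^{-1}(t))$. Since $qh\to1$, hypothesis \eqref{Sigma} says that $tw'(t)/w(t)\to\Sigma$ as $t\to0$. Integrating,
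\begin{equation}\label{regvar}
\log\frac{w(s)}{w(t)}=(\Sigma+o(1))\log\frac st\qquad\text{as } s,t\to0 .
\end{equation}
Fix $0<\delta<1$ and let $z_\pm=\m^{-1}((1\pm\delta)t)$. By Theorem \ref{lln}, with probability tending to one we have $T_{z_-}\le t\le T_{z_+}\le T_0$, and hence $A_{T_{z_-}}\le A_t\le A_{T_{z_+}}$. By Lemma \ref{bracket} and \eqref{regvar}, $A_{T_{z_\pm}}/w(t)\to(1\pm\delta)^\Sigma$ in probability. As $\delta$ is arbitrary, $A_t/w(t)\to1$ in probability, and Lemma \ref{dds} gives
\begin{equation}\label{Nt}
N_t/\sqrt{w(t)}\dto\mathsf Z .
\end{equation}
From $v\le H^2\m\le2\varepsilon\,\m^2$ we get $w(t)=o(t^2)$. So $\m(X_t)/t\to1$ in probability, by \eqref{mart} and \eqref{Nt}. Since $(\m^{-1})'=-1/\sqrt{w'}$, the mean value theorem gives, on $\{t<T_0\}$,
$$
X_t-\m^{-1}(t)=\m^{-1}(t-N_t)-\m^{-1}(t)=\frac{N_t}{\sqrt{w'(S_t)}},
$$
with $S_t$ between $t$ and $\m(X_t)$. Now $S_t/t\to1$, so \eqref{regvar} yields
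$$
w'(S_t)\sim\Sigma\,\frac{w(S_t)}{S_t}\sim\Sigma\,\frac{w(t)}{t}
$$
in probability. Together with \eqref{Nt}, this proves the theorem.
\end{proof}

\begin{proof}[Proof that \eqref{old} implies $\HH_2$]
We argue as in \cite{BCMMS}. For large $z$, let $\delta(z)$ be the supremum of $|q'|\sqrt M/q$ on $[z,\infty)$. Then
$$
\frac1{q(z)}=\int_z^\infty\frac{q'}{q^2}\le\delta(z)\int_z^\infty\frac1{q\sqrt M}=2\delta(z)\sqrt{M(z)} .
$$
Therefore $|q'|/q^2\le\delta/(q\sqrt M)\le2\delta^2\to0$.
\end{proof}

\section{Proof of Theorem \ref{yaglom}}

This section and the next use the facts collected in Appendix \ref{app}. Let
$$
u_t(x)=e^{\lambda_1t}\,\EE_x\big(f(X_t);T_0>t\big),\qquad c=\int f\psi_1\,d\mu .
$$
By the spectral theorem, $u_t\to c\psi_1$ in $L^2(\mu)$. For finite $x>0$ we have $r(1,x,\cdot)\in L^2(\mu)$, so
$$
u_t(x)=e^{\lambda_1}\int r(1,x,y)\,u_{t-1}(y)\,\mu(dy)\longrightarrow c\psi_1(x).
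$$
To treat $x=\infty$, fix $z>0$ with $2\lambda_1H^2(z)\le1$. By the strong Markov property,
$$
u_t(\infty)=\EE_\infty\big(e^{\lambda_1T_z}u_{t-T_z}(z);T_z\le t\big)+e^{\lambda_1t}\,\EE_\infty\big(f(X_t);T_z>t\big).
$$
The function $t\mapsto u_t(z)$ is bounded, and $e^{\lambda_1T_z}$ is integrable by Lemma \ref{expo}. So the last term tends to $0$, and dominated convergence and Lemma \ref{eigen} give
$$
u_t(\infty)\to c\psi_1(z)\,\EE_\infty(e^{\lambda_1T_z})=c\psi_1(\infty).
$$
Finally, $|u_t(x)|\le\|f\|_\infty e^{\lambda_1t}\PP_\infty(T_0>t)$, which is bounded in $t$ by the case $f=1$, $x=\infty$. We may therefore integrate the pointwise limit against $\eta$.\qed

\section{Proofs of Theorems \ref{density} and \ref{ratio}}

\begin{proof}[Proof of Theorem \ref{density}]
By \eqref{HS} and Lemma \ref{sup}, $\sum_ke^{-\lambda_kt}\|\psi_k\|_\infty^2<\infty$. So the series defines a continuous function on the compact set $[0,\infty]^2$, and $r(t,y,\cdot)\to r(t,\infty,\cdot)$ uniformly. If $f$ is continuous with compact support in $(0,\infty)$, we can let $y\to\infty$ in
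$$
\EE f(X^y_t)=\int f(x)\,r(t,y,x)\,\mu(dx).
$$
Since $X^\infty_t<\infty$, this proves \eqref{series} for $y=\infty$. The remaining assertions follow from the uniform convergence, because $\mu$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
By Lemma \ref{sup} and dominated convergence,
$$
\sup_{x>0}\frac{|r(t,\infty,x)-r(t,y,x)|}{\Lambda(x\wedge1)}\le C\sum_ke^{-\lambda_kt/2}|\psi_k(\infty)-\psi_k(y)|\underset{y\to\infty}{\longrightarrow}0 .
$$
It thus suffices to prove that $r(t,\infty,x)\ge c\,\Lambda(x\wedge1)$ for some $c>0$. The case $x=0$ then follows by continuity, since by \eqref{green} each $\psi_k/\Lambda$ has a limit at $0$.

Let $s=t/2$ and $g=r(s,\infty,\cdot)$. The expansion shows that $r(t,\infty,x)=\EE_x\,g(X_s)$. The function $g$ is nonnegative and continuous on $[0,\infty]$, and $g(\infty)\ge e^{-\lambda_1s}\psi_1^2(\infty)>0$. Hence there is $b>0$ such that
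$$
r(t,\infty,x)\ge\tfrac12g(\infty)\,\PP_x(X_s>b).
$$
By \eqref{G}, $\EE_x(T_0)\le\mu(\RR_+)\Lambda(x)$. So if $\delta\in(0,1)$ is small enough, then for all $0<x\le\delta$,
$$
\PP_x(T_\delta\le s/2)\ge\PP_x(T_\delta<T_0)-\PP_x(T_0>s/2)\ge\frac{\Lambda(x)}{\Lambda(\delta)}-\frac{2\mu(\RR_+)\Lambda(x)}{s}\ge\Lambda(x).
$$
By Girsanov's theorem, $p=\PP_\delta(X_u>b\text{ for all }u\in[s/2,s])$ is positive. The strong Markov property at $T_\delta$ gives $\PP_x(X_s>b)\ge p\Lambda(x)$ for $x\le\delta$. By monotonicity in $x$, we get $\PP_x(X_s>b)\ge p\Lambda(x\wedge\delta)$ for all $x$, which is the required bound.
\end{proof}

\appendix
\section{Estimates on the eigenfunctions}\label{app}

Let $P_tf(x)=\EE_x(f(X_t);T_0>t)$. We use two known facts, both about finite starting points.

The first is \cite[Theorems 2.3 and 3.2, Proposition 3.3]{CCLMMS}. It requires that $0$ be reached almost surely and that $q^2-q'$ be bounded below and tend to infinity, which holds under $\HH_1$ and $\HH_2$. It states that $(P_t)$ is symmetric in $L^2(\mu)$ and has an orthonormal basis of eigenfunctions $\psi_k\in\mathcal C^2((0,\infty))$, with $P_t\psi_k=e^{-\lambda_kt}\psi_k$, $0<\lambda_1<\lambda_2<\cdots$ and $\psi_1>0$. It also states that \eqref{series} holds, with $r(t,y,\cdot)\in L^2(\mu)$. The same applies to the process killed at any $z>0$.

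The second is the classical formula for the Green function \cite[Chapter II]{BS}: for $f\ge0$,
\begin{equation}\label{G}
\int_0^\infty P_tf(x)\,dt=\int\Lambda(x\wedge y)f(y)\,\mu(dy).
\end{equation}
Applied to the positive and negative parts of $\psi_k$, it gives, with $C=\mu(\RR_+)^{1/2}$,
\begin{equation}\label{green}
\psi_k(x)=\lambda_k\int\Lambda(x\wedge y)\psi_k(y)\,\mu(dy),\qquad |\psi_k(x)|\le C\lambda_k\Lambda(x).
\end{equation}
In particular, $\psi_k(0+)=0$. Computing the Hilbert--Schmidt norm of the kernel, we also get
\begin{equation}\label{HS}
\sum_k\lambda_k^{-2}=\iint\Lambda^2(x\wedge y)\,\mu(dx)\mu(dy)\le\Big(\int\Lambda\,d\mu\Big)^2=\m^2(0)<\infty .
\end{equation}

\begin{lemma}\label{eigen}
Let $\psi=\psi_k$ and $\lambda=\lambda_k$, and let $z>0$ satisfy $2\lambda H^2(z)\le1$. Then $\psi$ has a finite limit at infinity and, for all $x\in[z,\infty]$,
$$
\psi(x)=\psi(z)\,\EE_x(e^{\lambda T_z}),\qquad |\psi(x)|\le|\psi(z)|\,e^{2\lambda\m(z)} .
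$$
\end{lemma}

\begin{proof}
For finite $x>z$, the process $e^{\lambda t}\psi(X_t)$ is a continuous $\PP_x$-martingale. Stopping it at $t\wedge T_z$ gives
$$
\psi(x)=\psi(z)\,\EE_x(e^{\lambda T_z};T_z\le t)+R_t(x),\qquad R_t(x)=e^{\lambda t}\,\EE_x(\psi(X_t);T_z>t).
$$
By the symmetry of the process killed at $z$ and by Lemma \ref{expo},
$$
\int_z^\infty|R_t|\,d\mu\le e^{\lambda t}\int_z^\infty|\psi(x)|\,\PP_x(T_z>t)\,\mu(dx)\le\|\psi\|_{L^1(\mu)}\,\EE_\infty(e^{\lambda T_z};T_z>t)\underset{t\to\infty}{\longrightarrow}0 .
$$
So the identity holds for almost every $x>z$. Its left side is continuous and its right side is monotone, so it holds for every $x>z$. Monotone convergence extends it to $x=\infty$, and Lemma \ref{expo} gives the bound.
\end{proof}

\begin{lemma}\label{sup}
Assume also $\HH_3$. For every $\delta>0$ there is $C_\delta$ such that
$$
|\psi_k(x)|\le C_\delta\,e^{\delta\lambda_k}\Lambda(x\wedge1)\qquad\text{for all }k\ge1,\ x\in[0,\infty].
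$$
\end{lemma}

\begin{proof}
By \eqref{green} and Lemma \ref{eigen}, it is enough to show that $\|\psi_k\|_\infty\le e^{o(\lambda_k)}$ as $k\to\infty$. For large $k$, choose $z_k$ with $2\lambda_kH^2(z_k)=1$, so that $z_k\to\infty$. Since $\Lambda e^{-\gamma}\to0$ by l'H\^opital's rule, \eqref{green} and Lemma \ref{eigen} give
$$
\|\psi_k\|_\infty\le C\lambda_k\Lambda(z_k)\,e^{2\lambda_k\m(z_k)}\le e^{\gamma(z_k)+o(\lambda_k)} .
$$
By $\HH_3$ and $qh\to1$, we have $0<qH\le2/a$ on $[b,\infty)$ for all large $b$. On $[b,z_k]$ this gives $q^2\le4a^{-2}H^{-2}(z_k)=8a^{-2}\lambda_k$, whence
$$
\gamma(z_k)-\gamma(b)=2\int_b^{z_k}\frac{q^2}{q}\le16\,a^{-2}\lambda_k\,M(b).
$$
Since $M(b)\to0$ as $b\to\infty$, we conclude that $\gamma(z_k)=o(\lambda_k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} V. Bansaye. Approximation of stochastic processes by nonexpansive flows and coming down from infinity. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1511.07396.

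\bibitem{BCMMS} V. Bansaye, P. Collet, S. Mart\'inez, S. M\'el\'eard and J. San Mart\'in. Diffusions from infinity. \emph{Trans. Amer. Math. Soc.} 372 (2019), 5781--5823. Numbering refers to arXiv:1711.08603 (November 2017).

\bibitem{BMR} V. Bansaye, S. M\'el\'eard and M. Richard. Speed of coming down from infinity for birth-and-death processes. \emph{Adv. in Appl. Probab.} 48 (2016). arXiv:1504.08160.

\bibitem{BBL} J. Berestycki, N. Berestycki and V. Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38 (2010), 207--233.

\bibitem{BS} A. N. Borodin and P. Salminen. \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed. Birkh\"auser, 2002.

\bibitem{CCLMMS} P. Cattiaux, P. Collet, A. Lambert, S. Mart\'inez, S. M\'el\'eard and J. San Mart\'in. Quasi-stationary distributions and diffusion models in population dynamics. \emph{Ann. Probab.} 37 (2009), 1926--1969.

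\bibitem{CV} N. Champagnat and D. Villemonais. Uniform convergence of conditional distributions for absorbed one-dimensional diffusions. \emph{Adv. in Appl. Probab.} 50 (2018). arXiv:1506.02385.

\bibitem{FLZ} C. Foucart, P.-S. Li and X. Zhou. Time-changed spectrally positive L\'evy processes started from infinity. \emph{Bernoulli} 27 (2021). arXiv:1901.10689.

\bibitem{LT} V. Limic and A. Talarczyk. Diffusion limits at small times for coalescents with a Kingman component. \emph{Electron. J. Probab.} 20 (2015). arXiv:1409.6200.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\end{thebibliography}

\end{document}
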